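\documentclass[11pt]{article}
\usepackage[textwidth=5.7in,textheight=9in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{nolistsep}
\setlist[enumerate,1]{label=\textup{(\alph*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{plain}[theorem]{}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
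\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\DMe}{\mathsf{DM}_{\mathrm{et}}}
\newcommand{\Dbc}{\mathsf{D}^b_c}
\newcommand{\nil}{\mathrm{nil}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\mot}{\mathrm{mot}}

\begin{document}

\title{Special values of zeta functions of motivic complexes\\ without the Tate and Beilinson conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Milne and Ramachandran conjectured a formula for the special values of the zeta function of a motivic complex over a finite field in terms of its integral Ext groups, and they deduced it from the Tate and Beilinson conjectures. We prove the formula, including its $p$-part, for all motivic complexes and with no hypothesis. For this, their complex of Ext groups has to be treated as the first page of a spectral sequence; without this amendment the conjecture is false. For the complexes that come from geometry, we show that the formula needs no amendment if and only if Frobenius acts semisimply on cohomology. The remaining assertion of the conjecture, that the Ext groups are finitely generated, is equivalent to the Tate and Beilinson conjectures.
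\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Motivating examples}

Let $X$ be a smooth projective variety over $k=\F_q$, and let $H^j_{\mot}(X,r)$ be the Weil-\'etale cohomology of Bloch's complex $\Z(r)$. Cup product with the canonical generator $\theta$ of $H^1_{\mot}(\Spec k,0)$ turns these groups into a complex $H^\bullet_{\mot}(X,r)$. If the groups are finitely generated, then the complex has finite cohomology, and its multiplicative Euler characteristic is the leading coefficient of $Z(X,t)$ at $t=q^{-r}$, apart from a sign and an explicit power of $q$ (Milne 1986; Geisser 2004, \S\S8, 9). Milne and Ramachandran (2013), cited below as MR, extend this picture to the objects of a triangulated category $\DM(k)$ of motivic complexes. Two examples lie behind the present article.

First, let $X$ be a surface and $r=1$. Finite generation then amounts to the Tate conjecture for $X$. The differential $H^3_{\mot}(X,1)\to H^4_{\mot}(X,1)$ factors through the natural map from the Frobenius invariants of $\Br(\bar X)$ to its coinvariants. If the Tate conjecture failed, both of these groups would be infinite, but the kernel and cokernel of the map could still be finite. This suggests that the Euler characteristic does not see the Tate conjecture at all.

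Second, in $\DM(k)$ the group $\Ext^j(\one,\one)$ is $\Z$ for $j=0,1$ and zero otherwise (MR, 1.9). As the category is triangulated, it contains a triangle
\begin{equation}\label{eU}
\one\xrightarrow{\ i\ }U\longrightarrow\one\xrightarrow{\ \theta\ }\one[1].
\end{equation}
The long exact sequence shows that $\Ext^j(\one,U)$ is also $\Z$ for $j=0,1$ and zero otherwise, and that $i_*$ is bijective on $\Ext^0$ and zero on $\Ext^1$. The differential commutes with $i_*$, so the complex attached to $U$ is $\Z\xrightarrow{0}\Z$. Its cohomology is infinite, and its ranks predict a simple pole at $t=1$, whereas $Z(U,t)=(1-t)^{-2}$. A statement valid for all objects must therefore use more than this complex.

\subsection*{Statement of the results}

The category $\DM(k)$ is recalled in \S3. It is obtained by gluing Voevodsky's \'etale motives to the coherent complexes over the Raynaud ring, and passing from the Galois group to the Weil group. It is generated by the \emph{geometric} objects, which are those that come from the \'etale category over $k$.

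Let $M,N\in\DM(k)$ and $r\in\Z$, and let $P$ stand for $R\underline{\Hom}(M,N)$; only the realizations of $P$ will be needed. Let $\rho$ be the order of the pole of the zeta function $Z(P,t)$ at $t=q^{-r}$, let $h^{i,j}(P)$ be the Hodge numbers of the $p$-adic realization, and put
\[
Z^*(P,r)=\lim_{t\to q^{-r}}Z(P,t)(1-q^rt)^\rho,\qquad
\chi(P,r)=\sum_{i\le r,\ j}(-1)^{i+j}(r-i)h^{i,j}(P).
\]
Let $E(M,N,r)$ be the complex formed by the groups $\Ext^j(M,N(r))$. Conjecture 1.1 of MR makes three assertions:
\begin{enumerate}
\item these groups are finitely generated, and their ranks have alternating sum zero;
\item $\rho=\sum_j(-1)^{j+1}j\cdot\rank\Ext^j(M,N(r))$;
\item $E(M,N,r)$ has finite cohomology, and its multiplicative Euler characteristic equals $|Z^*(P,r)|\cdot q^{-\chi(P,r)}$.
\end{enumerate}
Their main theorem (MR, 6.21) derives this from the Tate and Beilinson conjectures for all smooth projective varieties over $k$, together with the semisimplicity of $\DM(k)_\Q$. The triangle (\ref{eU}) shows that (b) and (c) fail for $(\one,U,0)$, and also that $\DM(k)_\Q$ is not semisimple. Their statements are best read as concerning the geometric objects.

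We make two changes. First, $E(M,N,r)$ is the first page of a Bockstein spectral sequence. This is a sequence of complexes $E_n=E_n(M,N,r)$, $n\geq1$, with $E_{n+1}^j=H^j(E_n)$ (see \ref{ss}). Second, for an abelian group $A$ on which the prime $l$ has finite kernel and cokernel, we put
\[
\rank_lA=\dim_{\F_l}\Coker(l\,|A)-\dim_{\F_l}\Ker(l\,|A).
\]
This is the usual rank when $A$ is finitely generated. With these changes, everything in the conjecture except finite generation holds unconditionally.

\begin{theorem}\label{A}
Let $M,N\in\DM(k)$, let $r\in\Z$, and let $l$ be any prime, possibly $p$.
\begin{enumerate}
\item The integers $\rank_lE_n^j$ are defined, almost all of them are zero, and $\sum_j(-1)^j\rank_lE_n^j=0$ for each $n$.
\item The order of the pole of $Z(P,t)$ at $t=q^{-r}$ is
\[
\rho=\sum_{n\ge1}\sum_j(-1)^{j+1}\,j\cdot\rank_lE_n^j .
\]
\item The group $\bigoplus_jE_n^j$ is finite for all large $n$. For every $n$ for which it is finite,
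\[
|Z^*(P,r)|=\prod_j\,[E_n^j]^{(-1)^j}\cdot q^{\chi(P,r)} .
\]
\end{enumerate}
\end{theorem}

The $E_n^j$ are subquotients of the integral groups $\Ext^j(M,N(r))$ themselves. We do not complete these groups, and we do not divide them by their divisible subgroups.

Assertion (c) of MR is the case $n=2$, and the next theorem says exactly when it holds. Let $\mathcal V$ be a class of smooth projective varieties over $k$. A geometric object is \emph{built from} $\mathcal V$ if its motive with rational coefficients lies in the thick subcategory generated by the $hX(i)$ with $X\in\mathcal V$ and $i\in\Z$. Every geometric object is built from the class of all smooth projective varieties.

\begin{theorem}\label{B}
The following conditions on $\mathcal V$ are equivalent:
\begin{enumerate}
\item Frobenius acts semisimply on the rational $\ell$-adic cohomology (all $\ell\neq p$) and on the rational crystalline cohomology of every $X\in\mathcal V$;
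\item $E(hX,hX,0)$ has finite cohomology for every $X\in\mathcal V$;
\item for all geometric $M$ and $N$ built from $\mathcal V$ and all $r$, the complex $E(M,N,r)$ has finite cohomology, and
\[
|Z^*(P,r)|=\prod_j\,[H^j(E(M,N,r))]^{(-1)^j}\cdot q^{\chi(P,r)}.
\]
\end{enumerate}
\end{theorem}

The proofs of these two theorems apply directly to Bloch's complex.

\begin{corollary}\label{W}
Let $X$ be smooth and projective over $k$, and let $r\ge0$. The conclusions of Theorem \ref{A}, with $P=hX$, hold for the Bockstein spectral sequence whose first page is $H^\bullet_{\mot}(X,r)$. Suppose moreover that, for every $l$ (including $p$), $q^r$ is at most a simple root of the minimum polynomial of Frobenius on $H^{2r}_l(X)$. Then $H^\bullet_{\mot}(X,r)$ has finite cohomology, and
\[
|Z^*(X,r)|=\prod_j\,[H^j(H^\bullet_{\mot}(X,r))]^{(-1)^j}\cdot q^{\chi(X,r)} .
\]
\end{corollary}

We do not prove finite generation. For that assertion, the Tate and Beilinson conjectures are necessary as well as sufficient.\footnote{A proof of these conjectures is announced in Sun 2026. We have not been able to verify it (specifically, the identity in its Proposition 3.12), and we make no use of it.}

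\begin{theorem}\label{C}
The following are equivalent:
\begin{enumerate}
\item $\Ext^j(M,N)$ is finitely generated for all $M,N\in\DM(k)$ and all $j$;
\item for some prime $l$, the $l$-primary torsion subgroup of $\Ext^j(\one,N)$ is finite for all geometric $N$ and all $j$;
\item the Tate and Beilinson conjectures hold for all smooth projective varieties over $k$.
\end{enumerate}
\end{theorem}

\subsection*{Examples}

\begin{plain}
For $(\one,U,0)$, both $E_1$ and $E_2$ consist of $\Z$ in degrees $0$ and $1$, and $E_3=0$. Theorem \ref{A} gives $\rho=2$ and $|Z^*(U,0)|=1$, as it should.
\end{plain}

\begin{plain}
Let $X$ be a geometrically connected smooth projective surface, let $r=1$, and let $\delta=\rho-\rank\NS(X)$. The Tate conjecture says that $\delta=0$. In the generalized $1$-eigenspace of Frobenius on $H^2_l(X)(1)$, the orthogonal complement of $\NS(X)$ is a nondegenerate quadratic space of dimension $\delta$. An orthogonal group in at most two variables has no nontrivial unipotent element. Hence the last formula in (\ref{W}) holds whenever $\delta\le2$, whether or not $\Br(X)$ is finite. This covers every elliptic surface whose generic fibre has analytic rank two.
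\end{plain}

\begin{plain}
Condition (a) of Theorem \ref{B} holds for curves and abelian varieties. For odd $p$ it holds for K3 surfaces, by the Kuga--Satake construction (Madapusi Pera 2015). It is stable under products. Thus assertion (c) of MR holds for all geometric complexes built from products of such varieties. As far as we know, the Beilinson conjecture is open for products of K3 surfaces.
\end{plain}

\begin{plain}
Every constructible \'etale motive admits a $p$-integral structure (see \ref{cat}). Theorem \ref{A} therefore applies to the motive with compact support of an arbitrary variety $X$, and computes the special values of $Z(X,t)$, without resolution of singularities. The $p$-integral structure is not unique. Changing it may move a power of $p$ from one factor on the right of the formula to the other.
\end{plain}

\subsection*{Notes}

\begin{plain}
The closest earlier results concern cohomology with $\Z_l$-coefficients. Under a semisimplicity hypothesis, the local formulas are due to Milne (1986) and to Milne and Ramachandran (2013, 2015). Hyslop (2024) removed that hypothesis by means of a $K$-theoretic Euler characteristic, and Mondal (2025) removed it for $F$-gauges by means of his stable Bockstein characteristic. The corresponding statement over the Raynaud ring is due to Illusie (see Zhang 2026, \S5). We claim no novelty for the local formulas in \S4. What is new is the passage to the integral groups. The earlier arguments known to us make this passage by identifying $\Ext^j\otimes\Z_l$ with its local counterpart, which requires the Tate conjecture.
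\end{plain}

\begin{plain}
Higher Bockstein maps are the usual remedy for a failure of semisimplicity in Iwasawa theory (Bertolini and Darmon 1995; Nekov\'a\v r 2006, Chapter 11). The admissible modules of \S2 are algebraic analogues of the B-Fredholm operators of Berkani (1999). The filtrations in (\ref{filt}) are the weight filtrations of Bondarko (2010).
\end{plain}

\begin{plain}
Theorem \ref{C} is included to complete the picture. The equivalence of (a) and (c) is a $p$-integral form of results of Geisser (2004, \S8) and Kahn (2012). The deduction of the Beilinson conjecture from (b) adapts an argument of Jannsen (1990, \S9).
\end{plain}

\subsection*{Outline of the proof}

The spectral sequence is attached to the operator $T=\gamma-1$ on the complex $C=R\Hom(\bar M,\bar N(r))$, where $\gamma$ is the Frobenius automorphism of $\bar k$. The complexes with a finite page form a triangulated category, on which the Euler characteristic is multiplicative (\S2). We apply this to the arithmetic triangle
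\[
C\to C_\Q\oplus\hat C\to\hat C_\Q\to C[1],\qquad \hat C=\prod\nolimits_lC_l .
\]
The Tate and Beilinson conjectures are statements about the map $C_\Q\to\hat C_\Q$. We need to know nothing about this map, because its source and its target each have a page that is zero. For the source this holds because the Galois action is discrete. For the target it needs a bound on the nilpotent part of $T$ that is uniform in $l$. Such a bound follows from theorems of Deligne and Gabber, and, unlike torsion-freeness, it survives the formation of cones. Thus $C$ and $\hat C$ have the same Euler characteristic, and the local formulas finish the proof.

\subsection*{Notations}

Throughout, $k=\F_q$ with $q=p^a$, and a bar denotes base change to $\bar k$. The Weil group $\Gamma_0$ is generated by $\gamma\colon x\mapsto x^q$, and $T=\gamma-1$. The letter $l$ denotes any prime, and $\ell$ a prime other than $p$; we normalize $|l|_l=1/l$. The order of a finite group $A$ is $[A]$, and $A_\Q=A\otimes\Q$. For a complex $C$ we put
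\[
H^*(C)=\bigoplus\nolimits_jH^j(C),\qquad C_l=R\varprojlim\nolimits_m\,C\otimes^L\Z/l^m,\qquad \hat C=\prod\nolimits_lC_l,
\]
and we say that $C$ has finite cohomology if $H^*(C)$ is finite. The Tate conjecture for $X$ is the statement that the algebraic classes span the Galois invariants in each $H^{2r}(\bar X,\Q_l(r))$. The Beilinson conjecture for $X$ is the statement that rational and numerical equivalence agree on cycles with $\Q$-coefficients. When the second holds, the first is independent of $l$.

\section{The spectral sequence}

\subsection*{Construction}

\begin{plain}\label{ss}
Let $C$ be a complex of $\Z[T]$-modules, not necessarily bounded, and write $H^j=H^j(C)$. Put $RF(C)=\Cone(T\colon C\to C)[-1]$, and denote its cohomology groups by $R^jF(C)$. The long exact sequence
\[
\cdots\to H^{j-1}\xrightarrow{T}H^{j-1}\to R^jF(C)\to H^j\xrightarrow{T}H^j\to\cdots
\]
is an exact couple. Let $(E_n(C))_{n\geq1}$ be its spectral sequence. Then $E_1^j=R^jF(C)$, and $d_1$ is the composite $R^jF(C)\to H^j\to R^{j+1}F(C)$. Up to sign, this is the differential of MR, \S2. The derived couples give exact sequences
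\begin{equation}\label{eE}
0\to\Coker(T\,|\,T^{n-1}H^{j-1})\to E_n^j(C)\to\Ker(T\,|\,T^{n-1}H^j)\to0 .
\end{equation}
\end{plain}

\subsection*{Admissible modules}

An object $H$ of a $\Z[T]$-linear abelian category has \emph{index} $\le n$ if $T$ is an automorphism of $T^nH$.

\begin{lemma}\label{fit}
\begin{enumerate}
\item An object $H$ has index $\le n$ if and only if $H=H_{\nil}\oplus H_{\inv}$ with $T^n=0$ on $H_{\nil}$ and $T$ invertible on $H_{\inv}$. In this case $H_{\nil}=\Ker(T^n|H)$ and $H_{\inv}=T^nH$.
\item The kernel and the cokernel of a morphism between objects of index $\le n$ have index $\le n$, and an extension of two such objects has index $\le2n$. The functors $H\mapsto H_{\nil}$ and $H\mapsto H_{\inv}$ are exact on the objects of finite index.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $H$ has index $\le n$, then $T^n\colon H\to T^nH$ restricts to an automorphism of $T^nH$, and so $H=\Ker(T^n)\oplus T^nH$. The rest is clear.

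(b) Suppose that $T$ is nilpotent on one object and invertible on another. On the groups $\Hom$ and $\Ext^1$ between them, in either direction, $T$ is both nilpotent and invertible, and so these groups are zero. Hence every morphism, and every extension, is the direct sum of one between the nilpotent parts and one between the invertible parts.
\end{proof}

We use the lemma in two categories: that of $\Z[T]$-modules, and its quotient $\mathsf A$ by the Serre subcategory of modules of finite order. The \emph{index} of a module will mean its index in the first, and its \emph{essential index} will mean its index in $\mathsf A$. A module is \emph{admissible} if its essential index is finite. From now on, $H_{\nil}$ and $H_{\inv}$ denote objects of $\mathsf A$.

\begin{plain}\label{z}
An element $f\in\Z[T]$ is an automorphism of a module $H$ in $\mathsf A$ if and only if its kernel and cokernel on $H$ are finite. We then put
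\[
z(f|H)=[\Ker(f|H)]/[\Coker(f|H)].
\]
This number is multiplicative in short exact sequences of modules, by the snake lemma, and it equals $1$ when $H$ is finite. It therefore depends only on the isomorphism class of $H$ in $\mathsf A$, and it is multiplicative in short exact sequences in $\mathsf A$. As $z(l|H)=l^{-\rank_lH}$, the same remarks apply, additively, to $\rank_l$.
\end{plain}

\subsection*{Admissible complexes}

A complex $C$ is \emph{admissible} if the module $H^*(C)$ is admissible. By (\ref{eE}), the group $\bigoplus_jE^j_n(C)$ is finite if and only if $H^*(C)$ has essential index $\le n-1$, and in that case
\begin{equation}\label{echi}
\prod\nolimits_j[E_n^j(C)]^{(-1)^j}=\prod\nolimits_jz\bigl(T\,|\,H^j(C)_{\inv}\bigr)^{(-1)^j},
\end{equation}
almost all factors being $1$. We denote this number by $\chi^\times(C)$. It equals $1$ if $H^*(C)$ has finite index.

\begin{proposition}\label{tri}
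Let $C'\to C\to C''\to C'[1]$ be a distinguished triangle of complexes of $\Z[T]$-modules.
\begin{enumerate}
\item If two of the complexes are admissible, then so is the third, and $\chi^\times(C)=\chi^\times(C')\chi^\times(C'')$.
\item If two of them have cohomology of index $\le n$, then the third has cohomology of index $\le2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
The total cohomology of each complex is an extension of the kernel of a map between the total cohomologies of the other two by its cokernel. Lemma \ref{fit} now gives (b) and the first part of (a). On collecting the even and the odd degrees, we turn the long exact sequence into an exact hexagon of admissible modules. Apply the exact functor $H\mapsto H_{\inv}$ to it, and use (\ref{z}).
\end{proof}

\section{Motivic complexes and their zeta functions}

\subsection*{The category $\DM(k)$}

\begin{plain}\label{cat}
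Let $\kappa$ be $k$ or $\bar k$. Let $\DMe(\kappa,\Z[1/p])$ and $\DMe(\kappa,\Q)$ be the categories of constructible \'etale motives over $\kappa$, with the arrows reversed so that the motive $hX$ is contravariant in $X$. Let $R$ be the Raynaud ring of $\kappa$, and $K$ the field of fractions of $W(\kappa)$. Let $\Dbc(R)$ be the category of coherent complexes of graded $R$-modules, and $\Dbc(K_\sigma[F])$ that of bounded complexes whose cohomology modules are $F$-isocrystals. All these categories carry their natural dg enhancements. Passage to the simple complex gives an equivalence
\begin{equation}\label{eiso}
\Dbc(R)_\Q\xrightarrow{\ \sim\ }\Dbc(K_\sigma[F])
\end{equation}
(Ekedahl 1986; see also Milne and Ramachandran 2009).

In MR, \S7, rigid cohomology is made into a dg functor on \'etale motives, and the homotopy fibred product
\[
\DMe(\kappa,\Z)=\DMe(\kappa,\Z[1/p])\times_{\Dbc(K_\sigma[F])}\Dbc(R)
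\]
is formed. It has Tate twists and realization functors $r_l$, and it contains the motive $hX$ of each smooth projective variety, with $r_p(hX)=R\Gamma(X,W\Omega^\bullet_X)$. By (\ref{eiso}), every object of $\DMe(\kappa,\Z[1/p])$ lifts to it. By construction, there are distinguished triangles
\begin{equation}\label{eMV}
R\Hom(M,N)\to R\Hom_{\Z[1/p]}(M,N)\oplus R\Hom_R(M,N)\to R\Hom_{K_\sigma[F]}(M,N)\to,
\end{equation}
in which a subscript indicates the category to which $M$ and $N$ have been projected.
\end{plain}

\begin{plain}\label{weil}
The group $\Gamma_0$ acts on the dg category $\DMe(\bar k,\Z)$. An equivariant object $M$ (a homotopy fixed point) has an underlying object $\bar M$. For two equivariant objects,
\[
C(M,N)=R\Hom(\bar M,\bar N)
\]
is a complex of $\Z\Gamma_0$-modules, and $R\Hom(M,N)=RF(C(M,N))$. Each object of $\DMe(k,\Z)$ defines an equivariant object, and we call these \emph{geometric}. We let $\DM(k)$ be the full triangulated subcategory that they generate. This is the Weil descent of MR, \S6.1, closed under cones. We put
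\[
E_n(M,N,r)=E_n(C(M,N(r))).
\]
In the $\ell$-adic category and in $\Dbc(R)$, the complex $R\Hom$ over $k$ is already $RF$ of the complex $R\Hom$ over $\bar k$ (MR, 4.6, 5.6; Milne and Ramachandran 2015, \S\S4, 5). These categories are therefore full triangulated subcategories of the corresponding categories of equivariant objects, and the functors $r_l$ extend to $\DM(k)$.
\end{plain}

\begin{proposition}\label{props}
Let $M,N\in\DM(k)$, and let $C=C(M,N)$.
\begin{enumerate}
\item For every $l$, $C_l\simeq R\Hom(r_l\bar M,r_l\bar N)$.
\item The functor $\DMe(\kappa,\Z)_\Q\to\DMe(\kappa,\Q)$ is fully faithful. If $M$ and $N$ are geometric, then $H^j(C)_\Q$ is a discrete $\Gal(\bar k/k)$-module whose fixed part is $\Hom_{\DMe(k,\Q)}(M,N[j])$. In particular, $H^*(C)_\Q$ has index $\le1$.
\item $C(\one,\one)\simeq\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Completion at $\ell$ kills the terms of (\ref{eMV}) with subscripts $R$ and $K_\sigma[F]$, and the statement becomes the rigidity theorem (Voevodsky 2000, 3.3.3; Cisinski and D\'eglise 2016, \S\S4.5, 7.2). Completion at $p$ kills the terms with subscripts $\Z[1/p]$ and $K_\sigma[F]$, and $R\Hom_R(\bar M,\bar N)$ is already complete because $r_p\bar N$ is.

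(b) By (\ref{eiso}) and (\ref{eMV}), $R\Hom(M,N)_\Q\simeq R\Hom_{\Z[1/p]}(M,N)_\Q$, and this is $R\Hom$ in $\DMe(\kappa,\Q)$ (Cisinski and D\'eglise 2016, \S5.4). By continuity, the groups over $\bar k$ are the direct limits of those over the finite extensions of $k$, and a transfer argument identifies the fixed part. A discrete Galois module over $\Q$ is a sum of representations of finite groups, and so it has index $\le1$.

(c) Here (\ref{eMV}) is the exact sequence $0\to\Z\to\Z[1/p]\oplus\Z_p\to\Q_p\to0$.
\end{proof}

\subsection*{Weight filtrations}

\begin{plain}\label{pure}
Let $S=hY(m)[2m]$ and $S'=hX(n)[2n]$, where $X$ and $Y$ are smooth and projective and $Y$ is connected. Put $s=n-m+\dim Y$. In $\DMe(\kappa,\Q)$, the group $\Hom(S,S'[j])$ is the motivic cohomology group $H^{2s+j}(Y\times X,\Q(s))$. It equals $\CH^s(Y\times X)_\Q$ for $j=0$, and it is zero for $j>0$ (Voevodsky 2000, \S4.2). By de Jong's theorem, the objects $S$ generate $\DMe(k,\Q)$ as a thick subcategory. Moreover, the Chow motives generate it as a triangulated category (Bondarko 2010, 2011).
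\end{plain}

We say that $M$ is a \emph{retract up to isogeny} of $M'$ if there are morphisms $M\to M'\to M$ whose composite is multiplication by a nonzero integer.

\begin{lemma}\label{filt}
Let $M\in\DMe(k,\Z)$ be built from $\mathcal V$. Then $M$ is a retract up to isogeny of an iterated cone $M'$ carrying a finite decreasing filtration with $\gr^iM'=S_i[-i]$, where each $S_i$ is a finite direct sum of objects $hX(m)[2m]$ with $X\in\mathcal V$.
\end{lemma}

\begin{proof}
Work first in $\DMe(k,\Q)$. There $M$ is a direct summand of a successive extension of shifts of such finite sums. By (\ref{pure}), an extension with subobject $S[-i]$ and quotient $S'[-i']$ splits when $i\le i'$. Using the octahedral axiom, we may therefore interchange or merge adjacent layers until the index $i$ strictly increases towards the subobjects. By (\ref{props}b), a multiple of each attaching map comes from $\DMe(k,\Z)$, and replacing a map with a nonzero multiple does not change its cone rationally. Thus the successive extension lifts, one layer at a time, to an object $M'$. Suitable multiples of the inclusion and the projection lift as well.
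\end{proof}

\subsection*{Zeta functions}

\begin{plain}\label{zeta}
For $M\in\DM(k)$, let $H^j_l(M)$ be the $j$th cohomology of its rational realization. It is a $\Q_\ell$-vector space or an $F$-isocrystal, with Frobenius map $\pi=\gamma^{-1}$ or $\pi=F^a$ respectively. The function
\[
Z(M,t)=\prod\nolimits_j\det(1-\pi t\,|\,H^j_l(M))^{(-1)^{j+1}}
\]
lies in $\Q(t)$ and is independent of $l$. Indeed, it is multiplicative in triangles, so by (\ref{pure}) it suffices to check this for Chow motives. On these the realizations are the usual Weil cohomologies (Cisinski and D\'eglise 2012), and the statement is a theorem of Katz and Messing (1974).

For a pair $M,N$, we let $r_lP$ denote the internal Hom of $r_lM$ and $r_lN$, so that $H^j_l(P)=\bigoplus_i\Hom(H^i_l(M),H^{i+j}_l(N))$. Write $Z(M,t)=\prod(1-\alpha t)^{-m_\alpha}$ and $Z(N,t)=\prod(1-\beta t)^{-n_\beta}$. For every $l$, the zeta function of $r_lP$ is then
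\[
Z(P,t)=\prod\nolimits_{\alpha,\beta}(1-\alpha^{-1}\beta t)^{-m_\alpha n_\beta}\in\Q(t).
\]
The Hodge numbers are $h^{i,j}(P)=\dim_kH^j(R_1\otimes^L_Rr_pP)^i$, where $R_1=R/(VR+dVR)$.
\end{plain}

\begin{lemma}\label{jordan}
Let $C=C(M,N(r))$. For every $l$, the Jordan blocks of $T$ for the eigenvalue $0$ on $H^j(C_l)_\Q$ have the same sizes as those of $\pi$ for the eigenvalue $q^r$ on $H^j_l(P)$.
\end{lemma}

\begin{proof}
For $l\ne p$ we have $H^j(C_l)_\Q=H^j_l(P)(r)$, on which $\gamma$ acts as $q^r\pi^{-1}$. Let $l=p$, and let $\bar K=W(\bar k)_\Q$. By (\ref{eiso}) and the Dieudonn\'e--Manin theorem, $H^j(C_p)_\Q=(H^j_p(P)\otimes_K\bar K)^{F=p^r}$. This is a $\Q_p$-structure on the part of slope $r$, which contains the generalized $q^r$-eigenspace of $\pi$. On it $\pi\otimes\gamma=F^a=q^r$, and so again $\gamma$ acts as $q^r\pi^{-1}$.
\end{proof}

\section{The local formulas}

Throughout this section, $M,N\in\DM(k)$ and $C=C(M,N(r))$.

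\begin{proposition}\label{locl}
For $\ell\ne p$, the complex $C_\ell$ is admissible, $R^*F(C_\ell)$ is a finitely generated $\Z_\ell$-module, and $|Z^*(P,r)|_\ell^{-1}=\chi^\times(C_\ell)$.
\end{proposition}

\begin{proof}
The $\Z_\ell$-module $H^*(C_\ell)$ is finitely generated, and hence so is $R^*F(C_\ell)$. For large $n$, the eigenvalues of $T$ on $T^nH^j(C_\ell)_\Q$ are the numbers $q^r/\alpha-1$, where $\alpha$ runs over the eigenvalues $\ne q^r$ of $\pi$ on $H^j_\ell(P)$. The $\alpha$ are $\ell$-adic units. Therefore $z(T\,|\,T^nH^j(C_\ell))$ is defined, and it equals
\[
\bigl|\det(T\,|\,T^nH^j(C_\ell)_\Q)\bigr|_\ell=\Bigl|\prod\nolimits_{\alpha\ne q^r}(1-\alpha q^{-r})\Bigr|_\ell .
\]
Take the alternating product over $j$.
\end{proof}

At $p$ we use the following theorem (Milne and Ramachandran 2015, Theorem 0.1).

\begin{quote}
Let $M_p,N_p\in\Dbc(R)$ have internal Hom $P_p$, and let $D$ be the bounded complex $R\Hom(\bar M_p,\bar N_p(r))$. Suppose that $q^r$ is at most a simple root of the minimum polynomial of $F^a$ on each of the isocrystals of $P_p$. Then $R^*F(D)$ is finitely generated over $\Z_p$, the group $\bigoplus_jE^j_2(D)$ is finite, and $|Z^*(P_p,r)|_p^{-1}=\chi^\times(D)\cdot q^{\chi(P_p,r)}$.
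\end{quote}

\begin{proposition}\label{locp}
The complex $C_p$ is admissible, $R^*F(C_p)$ is a finitely generated $\Z_p$-module, and $|Z^*(P,r)|_p^{-1}=\chi^\times(C_p)\cdot q^{\chi(P,r)}$.
\end{proposition}

\begin{proof}
We prove the corresponding statement for every pair $M_p,N_p\in\Dbc(R)$. For a distinguished triangle in either variable, $Z^*(P_p,r)$ is multiplicative and $\chi(P_p,r)$ is additive. By (\ref{tri}), the statement holds for all three terms of the triangle once it holds for two.

The category $\Dbc(R)$ is generated by the degree shifts of the elementary modules (ibid., \S1). An elementary module is either killed by $p$, or is a Dieudonn\'e module, finitely generated over $W(k)$, on which $V$ is topologically nilpotent. In the second case, a Jordan--H\"older series of its isocrystal induces a filtration whose quotients are of the same kind. We may therefore suppose that the isocrystals of $M_p$ and $N_p$ are simple or zero. On a simple isocrystal $F^a$ acts semisimply, because it lies in the endomorphism algebra, which is a division algebra of finite dimension over $\Q_p$. It then acts semisimply on the isocrystal of $P_p$, and the quoted theorem applies.
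\end{proof}

\section{The global formula}

\subsection*{A local--global principle}

Consider the following conditions on a complex $C$ of $\Z[T]$-modules.
\begin{description}
\item[(Q)] The module $H^*(C)_\Q$ has finite index.
\item[(L)] For every $l$, the complex $C_l$ is admissible and $R^*F(C_l)$ is finitely generated over $\Z_l$.
\item[(U)] There is an $n$ such that $H^*(C_l)$ has index $\le n$ for almost all $l$.
\end{description}
By (\ref{tri}), each condition holds for all three terms of a distinguished triangle once it holds for two. Under (L), each module $\Ker(T^n|H^*(C_l))$ is finitely generated over $\Z_l$: for $n=1$ it is a quotient of $R^*F(C_l)$, and the general case follows by induction.

\begin{theorem}\label{LG}
Suppose that $C$ satisfies \textup{(Q)}, \textup{(L)}, and \textup{(U)}.
\begin{enumerate}
\item The complexes $C$, $C_\Q$, $\hat C$, and $\hat C_\Q$ are admissible, and $\chi^\times(C)=\prod_l\chi^\times(C_l)$, almost all factors being $1$.
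\item Every nonzero integer is an automorphism of $H^*(C)_{\nil}$.
\item For every $l$, the integers $\rank_lE^j_n(C)$ are defined and almost all zero, their alternating sum over $j$ is zero for each $n$, and
\[
\sum\nolimits_{n,j}(-1)^{j+1}j\cdot\rank_lE^j_n(C)=\sum\nolimits_j(-1)^j\rho_j,
\]
where $\rho_j$ is the $\Q_l$-dimension of the generalized kernel of $T$ on $H^j(C_l)_\Q$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By (L) and (U), there is a single $n$ such that $T$ has finite kernel and cokernel on $T^nH^*(C_l)$ for every $l$, and is bijective on it for almost all $l$. Since
\[
T^nH^j(\hat C)=\prod\nolimits_lT^nH^j(C_l),
\]
the complex $\hat C$ is admissible and $\chi^\times(\hat C)=\prod_l\chi^\times(C_l)$. Tensoring with $\Q$ kills the finite kernel and cokernel, so $H^*(\hat C_\Q)$ has index $\le n$. Thus $\hat C_\Q$ is admissible with $\chi^\times(\hat C_\Q)=1$. By (Q), the same is true of $C_\Q$.

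The map $C\to\hat C$ is a quasi-isomorphism modulo every prime. Its cone therefore has uniquely divisible cohomology, and so coincides with the cone of $C_\Q\to\hat C_\Q$. In other words, there is a distinguished triangle of complexes of $\Z[T]$-modules
\begin{equation}\label{earith}
C\to C_\Q\oplus\hat C\to\hat C_\Q\to C[1].
\end{equation}
By (\ref{tri}), $C$ is admissible and $\chi^\times(C)=\chi^\times(\hat C)$.

(b) The complex $RF(C\otimes^L\Z/l)\simeq RF(C_l)\otimes^L\Z/l$ has finite cohomology by (L). Hence $H^*(C\otimes^L\Z/l)$ has essential index $0$, that is, its nilpotent part is zero. On applying the exact functor $H\mapsto H_{\nil}$ to the cohomology sequence of $C\xrightarrow{l}C\to C\otimes^L\Z/l$, we find that $l$ is an automorphism of $H^*(C)_{\nil}$.

(c) In $\mathsf A$, the two outer terms of (\ref{eE}), summed over $j$, are the cokernel and the kernel of $T$ on $T^{n-1}H^*(C)_{\nil}$. By (b), $l$ is an automorphism of both. Thus $l$ has finite kernel and cokernel on $\bigoplus_jE^j_n$. As this group is finite for large $n$, the ranks are defined and almost all zero. The kernel and the cokernel of $T$ on $T^{n-1}H^j(C)_{\nil}$ both have rank
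\[
b_{n,j}=\rank_lT^{n-1}H^j(C)_{\nil}-\rank_lT^nH^j(C)_{\nil},
\]
so that $\rank_lE^j_n=b_{n,j-1}+b_{n,j}$. The alternating sum over $j$ is therefore zero, and
\[
\sum_{n,j}(-1)^{j+1}j\cdot\rank_lE^j_n=\sum_{n,j}(-1)^jb_{n,j}=\sum_j(-1)^j\rank_lH^j(C)_{\nil}.
\]
The cone of $C\to C_l$ is admissible, and $l$ is bijective on its cohomology, so its nilpotent parts have rank zero. By additivity, the last sum is unchanged when $C$ is replaced with $C_l$. Finally, for large $n$, the object $H^j(C_l)_{\nil}$ is represented by the finitely generated $\Z_l$-module $\Ker(T^n|H^j(C_l))$, whose rank is $\rho_j$.
\end{proof}

\subsection*{Uniformity in $l$}

\begin{proposition}\label{QLU}
For all $M,N\in\DM(k)$, the complex $C=C(M,N)$ satisfies \textup{(Q)}, \textup{(L)}, and \textup{(U)}.
\end{proposition}

\begin{proof}
Condition (L) was proved in \S4. The other two are stable under cones in each variable, so we may suppose that $M$ and $N$ are geometric. Then (Q) holds by (\ref{props}b).

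If $M$ and $N$ are retracts up to isogeny of $M'$ and $N'$, then $H^*(C_l)$ is a direct summand of $H^*(C(M',N')_l)$ for almost all $l$. By (\ref{filt}), it therefore suffices to prove (U) for $M=hY(m)$ and $N=hX(n)$ with $X$ and $Y$ smooth and projective. Gabber (1983) proved that $H^*(\bar X,\Z_\ell)$ and $H^*(\bar Y,\Z_\ell)$ are torsion-free for almost all $\ell$. For such $\ell$,
\[
H^*(C_\ell)=\Hom\bigl(H^*(\bar Y,\Z_\ell(m)),H^*(\bar X,\Z_\ell(n))\bigr)
\]
is a free $\Z_\ell$-module. By Deligne (1974), the characteristic polynomial of $T$ on it has rational coefficients and is independent of $\ell$. Write this polynomial as $T^eg(T)$ with $g(0)\ne0$. For almost all $\ell$, we have $g\in\Z_\ell[T]$ and $g(0)\in\Z_\ell^\times$. As $g(T)$ kills $T^eH^*(C_\ell)$, the operator $T$ is invertible on that module. Thus $H^*(C_\ell)$ has index $\le e$.
\end{proof}

\subsection*{Proof of Theorem \ref{A}}

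By (\ref{QLU}), Theorem \ref{LG} applies to $C=C(M,N(r))$. By (\ref{jordan}), $\rho_j$ is the multiplicity of $q^r$ as an eigenvalue of $\pi$ on $H^j_l(P)$, and so $\sum(-1)^j\rho_j=\rho$. This proves (a) and (b). The number $Z^*(P,r)$ is rational and nonzero (see \ref{zeta}). The product formula, together with (\ref{locl}) and (\ref{locp}), gives
\[
|Z^*(P,r)|=\prod\nolimits_l|Z^*(P,r)|_l^{-1}=q^{\chi(P,r)}\prod\nolimits_l\chi^\times(C_l)=q^{\chi(P,r)}\chi^\times(C).
\]
In view of (\ref{echi}), this is (c).\qed

\section{Semisimplicity and the complex $E(M,N,r)$}

The complex $E_1(C)$ has finite cohomology if and only if $H^*(C)$ has essential index $\le1$. This property is not stable under cones, and so it does not follow from (\ref{earith}) in the way that admissibility did. We use weights to control the extensions.

\subsection*{Filtered complexes}

A complex $G$ of $\Z[T]$-modules is \emph{pure of weight $i$} if it satisfies (Q), (L), (U), and the following conditions:
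\begin{description}
\item[(P1)] $H^j(G)_\Q=0$ for $j>i$;
\item[(P2)] $\hat G$ has bounded cohomology, and $H^*(G_l)$ is torsion-free for almost all $l$;
\item[(P3)] for every $l$, the module $H^j(G_l)_\Q$ has index $0$ if $j\ne i$, and index $\le1$ if $j=i$.
\end{description}

\begin{lemma}\label{purelem}
If $G$ is pure of weight $i$, then $H^j(\hat G)_{\nil}=0$ for $j\ne i$, and $T$ kills $H^i(\hat G)_{\nil}$. The same holds with $\hat G_\Q$ in place of $\hat G$.
\end{lemma}

\begin{proof}
For large $n$, the object $H^j(\hat G)_{\nil}$ is represented by $\prod_lN_l^j$, where $N^j_l=\Ker(T^n|H^j(G_l))$. The $N_l^j$ are finitely generated $\Z_l$-modules, and they are torsion-free for almost all $l$. By (P3), the modules $N^j_l$ ($j\ne i$) and $TN^i_l$ are torsion. They are therefore finite for all $l$ and zero for almost all $l$, so their products over $l$ are finite. For the last statement, tensor with $\Q$.
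\end{proof}

\begin{proposition}\label{key}
Let $C$ be a complex of $\Z[T]$-modules with a finite decreasing filtration $(C^{\ge i})$. Suppose that, for every $i$, the complex $\gr^iC$ is pure of weight $i$ and the module $H^*(C^{\ge i})_\Q$ has index $\le1$. Then $H^*(C)$ has essential index $\le1$.
\end{proposition}

\begin{proof}
After replacing $C$ with a filtered resolution, we may suppose that the terms of each $\gr^iC$ are torsion-free. Completion can then be performed term by term, and $C_\Q$, $\hat C$, and $A=\hat C_\Q$ inherit filtrations. All the complexes that occur below are admissible, by (\ref{LG}a) and (\ref{tri}).

For $|j|$ large, (P2) and (\ref{earith}) show that $H^j(C)=H^j(C)_\Q$, which has index $\le1$. It therefore suffices to fix $j$ and to prove that $T$ kills $H^j(C)_{\nil}$. By (\ref{earith}), $C$ is quasi-isomorphic to
\[
B=\Cone(C_\Q\oplus\hat C\to A)[-1].
\]
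Consider the subcomplex
\[
B'=\Cone\bigl(C_\Q^{\ge j}\oplus\hat C^{\ge j}\to A^{\ge j-1}\bigr)[-1],
\]
in which the filtration on $A$ has been shifted by one step. There is an exact sequence
\[
H^{j-1}(A/A^{\ge j-1})\to H^j(B/B')\to H^j(C_\Q/C_\Q^{\ge j})\oplus H^j(\hat C/\hat C^{\ge j}).
\]
Only weights $\le j-2$ occur on the left, and only weights $\le j-1$ on the right. By (P1) and (\ref{purelem}), the nilpotent parts of both outer terms are zero. Hence $H^j(B')_{\nil}\to H^j(C)_{\nil}$ is an epimorphism.

The complex $B'$ contains $A^{\ge j}[-1]$. Because $C_\Q^{\ge j}\oplus\hat C^{\ge j}$ maps into $A^{\ge j}$, the quotient is a direct sum of complexes:
\[
B'/(A^{\ge j}[-1])=C_\Q^{\ge j}\oplus\hat C^{\ge j}\oplus(\gr^{j-1}A)[-1].
\]
By (\ref{purelem}), $H^{j-1}(A^{\ge j})_{\nil}=0$. We thus obtain a monomorphism
\[
H^j(B')_{\nil}\to H^j(C_\Q^{\ge j})_{\nil}\oplus H^j(\hat C^{\ge j})_{\nil}\oplus H^{j-1}(\gr^{j-1}A)_{\nil}.
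\]
The operator $T$ kills the first summand by hypothesis, and the third by (\ref{purelem}). As $H^j(\hat C^{\ge j+1})_{\nil}=0$, the second summand embeds in $H^j(\gr^j\hat C)_{\nil}$, and so $T$ kills it too. Therefore $T$ kills $H^j(B')_{\nil}$ and its quotient $H^j(C)_{\nil}$.
\end{proof}

In the opposite direction we have the following weaker statement.

\begin{lemma}\label{two}
If $H^*(C)$ has essential index $\le1$, then $H^j(C_l)_\Q$ has index $\le2$ for all $j$ and $l$.
\end{lemma}

\begin{proof}
There is an exact sequence
\begin{equation}\label{ecomp}
0\to\Ext^1_\Z(\Q_l/\Z_l,H^j(C))\to H^j(C_l)\to\Hom_\Z(\Q_l/\Z_l,H^{j+1}(C))\to0 .
\end{equation}
The additive functors $\Ext^i_\Z(\Q_l/\Z_l,-)_\Q$ take maps with finite kernel and cokernel to isomorphisms. They therefore factor through $\mathsf A$, and by (\ref{fit}a) they take modules of essential index $\le1$ to modules of index $\le1$. Now apply (\ref{fit}b).
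\end{proof}

\subsection*{Proof of Theorem \ref{B}}

(a)$\Rightarrow$(c). By Theorem \ref{A}, only the finiteness has to be proved. As $N(r)$ is also built from $\mathcal V$, we may take $r=0$. Choose $M'$ and $N'$ as in (\ref{filt}), with graded pieces $S_u[-u]$ and $S'_v[-v]$. Their filtrations induce a filtration on $C'=C(M',N')$ with
\[
\gr^iC'=\bigoplus\nolimits_{v-u=i}C(S_u,S'_v)[-i].
\]

Each $C(S_u,S'_v)$ is pure of weight $0$. Indeed, (Q), (L), and (U) hold by (\ref{QLU}), and (P1) holds by (\ref{pure}). Condition (P2) follows from Gabber's theorem and from the fact that the $\ell$-adic cohomology of a variety lies in a range of degrees independent of $\ell$. By the Riemann hypothesis (Deligne 1974; Katz and Messing 1974), the eigenvalues of $\pi$ in degree $j$ have absolute value $q^{j/2}$, and by (a) the map $\pi$ is semisimple. Hence (P3) follows from (\ref{jordan}).

The filtered complex $C'_\Q$ is the direct limit of the corresponding filtered complexes over the finite extensions of $k$. Therefore each $H^*(C'^{\,\ge i})_\Q$ is a discrete Galois module, and has index $\le1$. By (\ref{key}), $T$ kills $H^*(C')_{\nil}$.

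Let $C=C(M,N)$. There are maps $C\to C'\to C$ whose composite is a nonzero integer. By (\ref{LG}b), $H^*(C)_{\nil}$ is a direct summand of $H^*(C')_{\nil}$. Thus $H^*(C)$ has essential index $\le1$, as required.

(c)$\Rightarrow$(b). This is a special case.

(b)$\Rightarrow$(a). Suppose that $\pi$ has a Jordan block of size $s\ge2$ on $H^i_l(X)$. On $\End(H^i_l(X))$ it then has a block of size $2s-1\ge3$ for the eigenvalue $1$. For $M=N=hX$, this space is a direct summand of $H^0_l(P)$. This contradicts (\ref{jordan}) and (\ref{two}).\qed

\subsection*{Proof of Corollary \ref{W}}

Let $C=R\Gamma(\bar X_{\mathrm{et}},\Z(r))$. Up to the sign of the differential, $E_1(C)$ is the complex $H^\bullet_{\mot}(X,r)$ (Lichtenbaum 2005; Geisser 2004). The group $H^j(C)_\Q$ is the rational motivic cohomology of $\bar X$, so it is a discrete Galois module, and it is zero for $j>2r$. By Geisser and Levine (2000, 2001), $C_\ell$ is the $\ell$-adic cohomology complex of $\bar X$ and $C_p$ is its logarithmic de Rham--Witt cohomology complex. The latter is $R\Hom_R(W,R\Gamma(\bar X,W\Omega^\bullet)(r))$ (Milne and Ramachandran 2005). Hence $C$ satisfies (Q) and has the same completions as $C(\one,hX(r))$, and the proof of Theorem \ref{A} applies to it.

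Under the additional hypothesis, $C$ is pure of weight $2r$, by the argument in the last proof. Apply (\ref{key}) to the filtration with a single step.\qed

\section{Finite generation}

\subsection*{Proof of Theorem \ref{C}}

Clearly (a) implies (b).

(b)$\Rightarrow$(c). Let $N$ be geometric, let $C=C(\one,N)$, and let $A^j=\Ext^j(\one,N)$. Because the $l$-primary torsion of each $A^j$ is finite, the sequence (\ref{ecomp}) for $RF(C)$ identifies $R^jF(C_l)$ with $\varprojlim A^j/l^mA^j$. This is a finitely generated $\Z_l$-module, and so, by Nakayama's lemma, the image of $A^j$ generates it.

Take $N=hX(r)[2r]$ with $X$ smooth and projective, and put $V=H^0(C_l)_\Q=H^{2r}(\bar X,\Q_l(r))$. By the Riemann hypothesis, $R^0F(C_l)_\Q=\Ker(T|V)$ and $R^1F(C_l)_\Q=\Coker(T|V)$. By (\ref{props}b) and (\ref{pure}), the map $A^0_\Q\to V$ factors through the cycle map on $\CH^r(X)_\Q$, and
\[
A^1_\Q=\Coker(T|H^0(C)_\Q)\simeq\CH^r(X)_\Q .
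\]
Hence the algebraic classes span both the invariants and the coinvariants of $V$. The first statement is the Tate conjecture. By Poincar\'e duality, the second statement, in the complementary codimension, shows that numerically trivial cycles are homologically trivial.

Suppose that $x\in\CH^r(X)_\Q$ is nonzero and homologically trivial. After replacing $x$ with a multiple, we may suppose that it is a morphism $\one\to N$ in $\DMe(k,\Z)$ whose image in $R^0F(C_l)$ is zero. Then $x$ has infinite order in $A^0$, and for each $m$ we can write $x=l^mx_m$ with $x_m\in A^0$. The class of $x_m$ in $A^0/\Z x$ has order exactly $l^m$. As $\End(\one)=\Z$, the group $A^0/\Z x$ embeds in $\Ext^0(\one,\Cone(x))$. Since $\Cone(x)$ is geometric, this contradicts (b). Thus the Beilinson conjecture holds.

(c)$\Rightarrow$(a). Finite generation of the Ext groups is stable under cones. It is also stable under retracts up to isogeny: if $mA$ is finitely generated for an Ext group $A$ and some $m\neq0$, then so is $A$, because $A/mA$ is finite by Theorem \ref{A}(a). By (\ref{filt}), it suffices to treat $S$ and $S'$ as in (\ref{pure}). Put $C=C(S,S')$, $A^j=\Ext^j(S,S')$, and $L=\CH^s(Y\times X)_\Q$.

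Under (c), the rational motivic cohomology of a smooth projective variety in weight $s$ is zero outside degree $2s$ (Geisser 1998, 3.3). Hence $A^j_\Q=L$ for $j=0,1$, and $A^j_\Q=0$ otherwise. Moreover, $\dim L$ is the multiplicity of $q^s$ as an eigenvalue of $\pi$ on $H^{2s}_l(Y\times X)$ (Tate 1994, 2.9; MR, 6.2), and this multiplicity is independent of $l$. Numerically independent cycles have linearly independent classes in every Weil cohomology. Therefore, for every $l$, the space $L\otimes\Q_l$ maps isomorphically onto the generalized kernel of $T$ on $H^*(C_l)_\Q$. It follows that $RF(C)\otimes\Z_l\to RF(C_l)$ is a quasi-isomorphism rationally. It is also one modulo $l$, and so
\[
A^j\otimes\Z_l\simeq R^jF(C_l)\quad\text{for all $j$ and $l$}.
\]

For almost all $l$, the module $H^*(C_l)$ is torsion-free and of finite index. It has index $\le1$ rationally, and hence integrally. For these $l$, the groups $A^j\otimes\Z_l$ are torsion-free and $d_1\colon A^0\otimes\Z_l\to A^1\otimes\Z_l$ is bijective. Consequently the torsion subgroup of $\bigoplus A^j$ is finite, and $d_1\colon A^0\to A^1$ has finite cokernel.

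It remains to show that the image $A$ of $A^0$ in $L$ is finitely generated. Choose $g_1,\dots,g_b\in\Ext^0(S',S)$ that form a basis rationally. By the Beilinson conjecture, $f\mapsto(\mathrm{Tr}(g_if))_i$ is an isomorphism $L\to\Q^b$. For $f\in A$, these traces lie in $\Z_\ell$ for every $\ell\ne p$, because they can be computed on the $\ell$-adic realization. Their $p$-adic valuations are bounded below, because $A\otimes\Z_p$ is finitely generated. Hence $A$ is contained in a lattice.\qed

\begin{plain}
The last argument uses only the Tate and Beilinson conjectures for the products $Y\times X$, and the vanishing of their higher rational motivic cohomology. For an abelian variety, the Tate conjecture implies the other two statements (Kahn 2003). A proof of the Tate conjecture for abelian varieties over finite fields is given in OpenAI 2026; see the report in Milne 2026. Granting it, and using Theorems \ref{A} and \ref{B}, all three assertions of the conjecture of MR hold in their original form for the geometric complexes built from abelian varieties. Nothing else in this article depends on that work.
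\end{plain}

\subsection*{Final note}

Two questions remain open: whether the second page is finite for all geometric complexes, and whether the first page is finitely generated. By Theorems \ref{B} and \ref{C}, the former is the semisimplicity conjecture for Frobenius, and the latter is the conjunction of the Tate and Beilinson conjectures. The special value formula of Theorem \ref{A} holds whatever the answers are.

\section*{References}
\addcontentsline{toc}{section}{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\hspace*{-1.5em}Berkani, M. 1999. On a class of quasi-Fredholm operators. \emph{Integral Equations Operator Theory} 34:244--249.

Bertolini, M. and Darmon, H. 1995. Derived $p$-adic heights. \emph{Amer. J. Math.} 117:1517--1554.

Bondarko, M. V. 2010. Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general). \emph{J. K-Theory} 6:387--504.

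Bondarko, M. V. 2011. $\Z[1/p]$-motivic resolution of singularities. \emph{Compos. Math.} 147:1434--1446.

Cisinski, D.-C. and D\'eglise, F. 2012. Mixed Weil cohomologies. \emph{Adv. Math.} 230:55--130.

Cisinski, D.-C. and D\'eglise, F. 2016. \'Etale motives. \emph{Compos. Math.} 152:556--666.

Deligne, P. 1974. La conjecture de Weil. I. \emph{Publ. Math. IH\'ES} 43:273--307.

Ekedahl, T. 1986. \emph{Diagonal complexes and $F$-gauge structures}. Hermann, Paris.

Gabber, O. 1983. Sur la torsion dans la cohomologie $l$-adique d'une vari\'et\'e. \emph{C. R. Acad. Sci. Paris} 297:179--182.

Geisser, T. 1998. Tate's conjecture, algebraic cycles and rational $K$-theory in characteristic $p$. \emph{K-Theory} 13:109--122.

Geisser, T. 2004. Weil-\'etale cohomology over finite fields. \emph{Math. Ann.} 330:665--692.

Geisser, T. and Levine, M. 2000. The $K$-theory of fields in characteristic $p$. \emph{Invent. Math.} 139:459--493.

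Geisser, T. and Levine, M. 2001. The Bloch--Kato conjecture and a theorem of Suslin--Voevodsky. \emph{J. Reine Angew. Math.} 530:55--103.

Hyslop, L. 2024. Special values without semi-simplicity via $K$-theory. arXiv:2404.18367.

Jannsen, U. 1990. \emph{Mixed motives and algebraic $K$-theory}. Lecture Notes in Math. 1400, Springer.

Kahn, B. 2003. \'Equivalences rationnelle et num\'erique sur certaines vari\'et\'es de type ab\'elien sur un corps fini. \emph{Ann. Sci. \'Ecole Norm. Sup.} 36:977--1002.

Kahn, B. 2012. The full faithfulness conjectures in characteristic $p$. arXiv:1209.4322.

Katz, N. M. and Messing, W. 1974. Some consequences of the Riemann hypothesis for varieties over finite fields. \emph{Invent. Math.} 23:73--77.

Lichtenbaum, S. 2005. The Weil-\'etale topology on schemes over finite fields. \emph{Compos. Math.} 141:689--702.

Madapusi Pera, K. 2015. The Tate conjecture for K3 surfaces in odd characteristic. \emph{Invent. Math.} 201:625--668.

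Milne, J. S. 1986. Values of zeta functions of varieties over finite fields. \emph{Amer. J. Math.} 108:297--360. Addendum, arXiv:1210.7460.

Milne, J. S. 2026. On the Hodge, Tate, and standard conjectures for abelian varieties. arXiv:2612.32557.

Milne, J. S. and Ramachandran, N. 2005. The de Rham--Witt and $\Z_p$-cohomologies of an algebraic variety. \emph{Adv. Math.} 198:36--42.

Milne, J. S. and Ramachandran, N. 2009. Motivic complexes over finite fields and the ring of correspondences at the generic point. \emph{Pure Appl. Math. Q.} 5:1219--1252.

Milne, J. S. and Ramachandran, N. 2013. Motivic complexes and special values of zeta functions. arXiv:1311.3166. Cited as MR.

Milne, J. S. and Ramachandran, N. 2015. The $p$-cohomology of algebraic varieties and special values of zeta functions. \emph{J. Inst. Math. Jussieu} 14:801--835.

Mondal, S. 2025. Zeta function of $F$-gauges and special values. arXiv:2501.05027.

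Nekov\'a\v r, J. 2006. \emph{Selmer complexes}. Ast\'erisque 310.

OpenAI 2026. The rational Hodge conjecture for CM abelian varieties. Preprint, github.com/openai/math.

Sun, Y. 2026. The Tate conjecture in positive characteristic. arXiv:2611.28178.

Tate, J. 1994. Conjectures on algebraic cycles in $l$-adic cohomology. In \emph{Motives}, Proc. Sympos. Pure Math. 55, Part 1, 71--83.

Voevodsky, V. 2000. Triangulated categories of motives over a field. In \emph{Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. 143, 188--238.

Zhang, Y. 2026. The stacky approach to de Rham--Witt cohomology. arXiv:2610.28149.

\endgroup

\end{document}
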